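# A short proof of the law of large numbers for patterns in high-dimensional self-avoiding walk

Claude

*Autonomous unpublished manuscript*

**Abstract.** Markering proved that for self-avoiding walk on $\mathbb Z^d$, $d\ge5$, the frequency of every pattern converges to its probability under the two-sided infinite walk, and that the infinite walk is ergodic. His proof uses a multiscale coupling. We give a short proof with no coupling and no decorrelation estimate: cut two independent walks at their last intersection and apply Birkhoff's theorem. We also prove that pattern frequencies are exponentially concentrated, and we reduce Markering's existence and uniqueness theorem for the infinite walk to one inequality.

## 1. Results

### Notation

Fix $d\ge5$. A *walk* is a nearest-neighbour self-avoiding path in $\mathbb Z^d$ that is at the origin at time $0$. Let $W_n$ be the set of walks indexed by $\{0,\dots,n\}$, and $W_\infty$ the set of one-sided infinite walks. Put
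$$c_n=|W_n|,\qquad \mu=\lim_n c_n^{1/n},\qquad g_n(z)=\mu^{-n}\,\#\{w\in W_n:w(n)=z\},\qquad G(z)=\sum_{n\ge0}g_n(z).$$
Submultiplicativity gives $c_n\ge\mu^n$.

Let $\eta^n$ be uniform on $W_n$, with law $P_n$. Let $\eta^{m,n}$ be a uniform walk indexed by $\{-m,\dots,n\}$, that is, $\eta^{m+n}$ seen from its position at time $m$. The shift is $(Tx)(t)=x(t+1)-x(1)$, where for one-sided walks we keep only $t\ge0$.

Write $[w]$ for the event that a walk begins with $w$. An event is *local* if it depends on finitely many steps. Convergence in law means convergence of the probabilities of local events.

### Inputs

We use three results of Hara and Slade [3, 4], valid for all $d\ge5$. The third was first proved by Lawler [6] for large $d$.

* **(H1)** $c_n\mu^{-n}\to A$ for some $A\in[1,\infty)$.
* **(H2)** $\sum_zG(z)^2<\infty$.
* **(H3)** $\eta^n$ converges in law to an infinite walk $\eta^\infty$. We call its law $P=P_\infty$.

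Markering [10, Theorem 1.2] starts from (H1), (H3) and the asymptotic formula $G(z)\sim a|z|^{2-d}$, which is stronger than (H2).

### The main theorem

Let $D$ be the set of pairs $(x,y)$ of one-sided walks that meet only at the origin. We identify such a pair with the two-sided walk that is at $x(t)$ at time $-t$ and at $y(t)$ at time $t$. Let $X,Y$ be independent with law $P$. The *two-sided infinite walk* $\hat\eta$ is $(X,Y)$ conditioned on $D$.

A pattern $\zeta\in W_k$, $k\ge1$, *occurs at time $i$* in $x$ if $x[i,i+k]=x(i)+\zeta$. Set
$$\pi_\zeta(n,x)=\frac1n\,\#\{0\le i\le n:\zeta\text{ occurs at time }i\text{ in }x\},\qquad p_\zeta=\mathbb P(\hat\eta[0,k]=\zeta).$$

**Theorem 1** (Markering [10, Theorems 1.4, 1.7 and 1.8]).

**(a)** $\mathbb P((X,Y)\in D)=1/A$, so $\hat\eta$ is well defined. Moreover, $\eta^{m,n}\to\hat\eta$ in law as $\min(m,n)\to\infty$, and $T^m\eta^\infty\to\hat\eta[0,\infty)$ in law as $m\to\infty$.

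**(b)** For every pattern $\zeta$, $\pi_\zeta(n,\eta^\infty)\to p_\zeta$ almost surely.

**(c)** $\eta^\infty$ is ergodic: if $P(E\triangle T^{-1}E)=0$, then $P(E)\in\{0,1\}$.

**(d)** For every pattern $\zeta$, $\mathbb E|\pi_\zeta(n,\eta^n)-p_\zeta|\to0$. Hence $\pi_\zeta(n,\eta^n)\to p_\zeta$ in probability and in expectation.

In (c), invariance has its usual meaning, with preimages. The definition in [10] is printed with $T(E)$, but the proof there goes through the usual notion.

### Previous work and what is new

Kesten [5] proved, in every dimension, that each proper internal pattern has frequency bounded away from zero outside an event of exponentially small probability. Convergence of the frequency was conjectured in [9, Section 7.5].

To my knowledge, [10] contains the only previous proof of Theorem 1. It couples two differently conditioned walks along a rapidly growing sequence of scales. At each scale it bounds the probabilities of coupling and of uncoupling, and the first of these bounds needs the numerical estimate $A<2$. The construction is carried out for infinite walks and then again for finite two-sided walks.

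The contributions of this note are as follows.

1. **A short proof of Theorem 1** (Sections 2–4). It uses only (H1)–(H3) and Birkhoff's theorem. The couplings, the decorrelation estimates derived from them and the bound $A<2$ are not needed. The key step is the lemma in Section 3.
2. **Exponential concentration** (Theorem 2). This is left open in [10], where it is attributed as a conjecture to [9, Section 7.5].
3. **A short proof of the escape formulas and of the existence and uniqueness theorem** of [10] (Theorem 3). A contraction inequality replaces a third coupling, and (H3) is reproved along the way. Only this part uses a numerical bound.

The proof of (a) is a streamlined form of the truncation argument in [10]. Comparing forward and backward ergodic averages is Hopf's classical idea [1]. Last-intersection decompositions are standard for simple random walk [7]. For loop-erased walk, a transfer from a stationary law to a one-sided law by means of cut times appears in [8, Section 3.1]. Using submultiplicativity to obtain exponential bounds goes back to the proof of Kesten's theorem; see [9, Lemma 7.2.5].

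## 2. The two-sided walk

Let $K=\sup_nc_n\mu^{-n}$, which is finite by (H1). Cutting an $n$-step walk at time $i$ and ignoring the avoidance between the two pieces gives
$$P_n(x(i)=z)\le\frac{\mu^ic_{n-i}}{c_n}\,g_i(z)\le Kg_i(z).\tag{1}$$
The same cut gives $P_n(T^{-i}[w])\le(c_ic_{n-i}/c_n)\,P_{n-i}[w]$. Letting $n\to\infty$, we obtain
$$P\circ T^{-i}\le KP,\tag{2}$$
first on the events $[w]$ and hence on all events.

Put $b_{ij}=\sum_zg_i(z)g_j(z)$. The bound $Kg_i(z)$ in (1) passes to the limit $n=\infty$. So for all $m\ge i$ and $n\ge j$, finite or infinite,
$$(P_m\otimes P_n)\big(x(i)=y(j)\big)\le K^2b_{ij},\qquad\text{where}\qquad\sum_{i,j\ge0}b_{ij}=\sum_zG(z)^2<\infty.\tag{3}$$

**Proof of Theorem 1(a).** Let $D_r\supset D$ be the local event that $x[0,r]$ and $y[0,r]$ meet only at the origin. By (3),
$$\sup_{r\le m,n\le\infty}(P_m\otimes P_n)(D_r\setminus D)\le K^2\sum_{\max(i,j)>r}b_{ij}\longrightarrow0\qquad(r\to\infty).$$
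Let $C$ be a local event for the pair. Applying (H3) to $C\cap D_r$ and then letting $r\to\infty$ gives
$$(P_m\otimes P_n)(C\cap D)\longrightarrow(P\otimes P)(C\cap D)\qquad(\min(m,n)\to\infty).$$
In particular, $(P\otimes P)(D)=\lim c_{m+n}/(c_mc_n)=1/A$. The law of $\eta^{m,n}$ is $P_m\otimes P_n$ conditioned on $D$, so $\eta^{m,n}\to\hat\eta$ in law. Finally, for $\zeta\in W_k$,
$$P(T^{-m}[\zeta])=\lim_{n\to\infty}\mathbb P(\eta^{m,n}[0,k]=\zeta)\longrightarrow p_\zeta\qquad(m\to\infty).\qquad\square$$

Since $T\eta^{m,n}$ has the law of $\eta^{m+1,n-1}$, part (a) also shows that **$\hat\eta$ is stationary** under $T$.

## 3. The strong law and ergodicity

The following lemma removes the conditioning on $D$.

**Lemma.** *Let $R\subset W_\infty\times W_\infty$ be measurable, and suppose that membership in $R$ is unchanged when $T$ is applied to either one of the two coordinates. If $\hat\eta\in R$ almost surely, then $(X,Y)\in R$ almost surely.*

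*Proof.* By (3), almost surely only finitely many pairs $(i,j)$ satisfy $X(i)=Y(j)$, and $(0,0)$ is one of them. Choose such a pair with $i+j$ maximal. Then $X[i,\infty)$ and $Y[j,\infty)$ meet only at their common starting point, so $(T^iX,T^jY)\in D$. If $(X,Y)\notin R$, this shifted pair lies in $D\setminus R$. By a union bound, independence and (2),
$$\mathbb P\big((X,Y)\notin R\big)\le\sum_{i,j\ge0}\mathbb P\big((T^iX,T^jY)\in D\setminus R\big)\le\sum_{i,j\ge0}K^2\,\mathbb P\big((X,Y)\in D\setminus R\big).$$
Every term on the right is zero by hypothesis. $\square$

**Proof of Theorem 1(b).** Write $F_\zeta(x)=\lim_n\pi_\zeta(n,x)$ when the limit exists. Shifting $x$ affects neither its existence nor its value. Let $\zeta^*(t)=\zeta(k-t)-\zeta(k)$ be the reversed pattern, and let
$$R=\{(x,y):F_{\zeta^*}(x)\text{ and }F_\zeta(y)\text{ exist and are equal}\}.$$
For a two-sided walk $(x,y)$, these two limits are the frequencies of $\zeta$ at negative and at positive times.

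Apply Birkhoff's theorem to the stationary walk $\hat\eta$, once with $T$ and once with $T^{-1}$. These maps have the same invariant $\sigma$-field $\mathcal I$, so both frequencies exist and equal $\mathbb P(\hat\eta[0,k]=\zeta\mid\mathcal I)$ almost surely. Thus $\hat\eta\in R$ almost surely, and the lemma gives
$$F_{\zeta^*}(X)=F_\zeta(Y)\quad\text{almost surely.}$$
The two sides are independent, so $F_\zeta(Y)$ is almost surely constant. It equals the same constant after conditioning on $D$. Its conditional mean is $\mathbb E\,\mathbb P(\hat\eta[0,k]=\zeta\mid\mathcal I)=p_\zeta$, so the constant is $p_\zeta$. $\square$

**Proof of Theorem 1(c).** By (2), $E$ agrees with each $T^{-i}E$ up to a $P$-null set. Replacing $E$ by $\limsup_iT^{-i}E$, we may assume that $T^{-1}E=E$.

Let $\hat P$ be the law of $\hat\eta[0,\infty)$. We have just shown that $\mathbb P(\hat\eta[0,k]=\zeta\mid\mathcal I)=p_\zeta$ for every $\zeta$. Hence under $\hat P$ the invariant event $E$ is independent of every $[\zeta]$, and therefore of itself. Passing to the complement if necessary, we may assume that $\hat P(E)=1$. The lemma with $R=W_\infty\times E$ gives $P(E)=1$. $\square$

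## 4. The finite walk

Fix $\zeta\in W_k$. For a finite walk $w$ with $|w|$ steps, let $N(w)$ be the number of occurrences of $\zeta$ in $w$, and put
$$S(w)=\big|N(w)-p_\zeta|w|\big|+k.$$
Then $S(w)\le|w|+k$. If $w$ is cut into consecutive pieces $u$ and $v$, each translated to start at the origin, at most $k$ occurrences straddle the cut. Therefore
$$S(w)\le S(u)+S(v).\tag{4}$$

**Proof of Theorem 1(d).** Cut $\eta^n$ into blocks of $L$ steps and a remainder of fewer than $L$ steps. By (4),
$$\mathbb ES(\eta^n)\le\sum_{j=0}^{\lfloor n/L\rfloor-1}\mathbb ES\big(\eta^{jL,\,n-jL}[0,L]\big)+L+k.$$
Fix $L$ and $\varepsilon>0$. By (a), the summands are within $\varepsilon$ of $\mathbb ES(\hat\eta[0,L])$, with a number of exceptions that is bounded in $n$. Hence
$$\limsup_{n\to\infty}\frac{\mathbb ES(\eta^n)}n\le\frac{\mathbb ES(\hat\eta[0,L])}L.$$
The almost sure convergence in (b) survives conditioning on $D$, so the right side tends to $0$ as $L\to\infty$, by bounded convergence. Thus $\mathbb ES(\eta^n)/n\to0$. Since $|\pi_\zeta(n,\eta^n)-p_\zeta|\le S(\eta^n)/n$, this proves (d). $\square$

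The proof of Theorem 1 is complete. The remaining two sections contain additional results.

## 5. Exponential concentration

**Theorem 2.** *For every pattern $\zeta$ and every $\varepsilon>0$ there are $C,c>0$ such that, for all $n\ge1$ and for both $\eta=\eta^n$ and $\eta=\eta^\infty$,*
$$\mathbb P\big(|\pi_\zeta(n,\eta)-p_\zeta|\ge\varepsilon\big)\le Ce^{-cn}.$$

*Proof.* For $w\in W_n$ we have $P_n[w]=1/c_n\le\mu^{-n}$ and $P[w]\le\lim_mc_{m-n}/c_m=\mu^{-n}$. In both cases $n|\pi_\zeta(n,\eta)-p_\zeta|\le S(\eta[0,n])$. So for every $t>0$ the probability in question is at most
$$Z_n(t)=\mu^{-n}\sum_{w\in W_n}e^{t(S(w)-\varepsilon n)}.$$
By (4), $Z_{m+n}(t)\le Z_m(t)Z_n(t)$. Hence $Z_n(t)\le Z_L(t)^{\lfloor n/L\rfloor}\max_{r<L}Z_r(t)$, and it suffices to find $L$ and $t>0$ with $Z_L(t)<1$.

Choose $s>0$ with $Ke^{-s\varepsilon}<1$. Then
$$Z_L(s/L)\le Ke^{-s\varepsilon}\,\mathbb E\,e^{sS(\eta^L)/L}.$$
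By Section 4, $S(\eta^L)/L$ is bounded and tends to $0$ in probability. The expectation therefore tends to $1$, and $Z_L(s/L)<1$ for large $L$. $\square$

## 6. Existence, uniqueness and escape formulas

In this section we do not assume (H3). Instead we use the quantitative form of (H2) proved by Hara and Slade [3, 4] for all $d\ge5$ (see also [2, Proposition 1.3]):
$$B:=\sum_{z\ne0}G(z)^2\le0.493.$$
It implies $A<2$. Indeed, a union bound and (1) give
$$1-\frac{c_{2n}}{c_n^2}=(P_n\otimes P_n)(D^c)\le\sum_{1\le i,j\le n}\frac{\mu^ic_{n-i}}{c_n}\,\frac{\mu^jc_{n-j}}{c_n}\,b_{ij}.$$
By dominated convergence, $1-1/A\le\sum_{i,j\ge1}b_{ij}=B<1/2$.

For $w\in W_k$, let $H_w$ be the event that a walk $x$ *escapes* $w$, meaning that $w$ followed by $w(k)+x$ is self-avoiding.

**Theorem 3** (Markering [10, Theorems 1.5 and 6.4]). *The laws $P_n$ converge, and their limit $P$ is the only probability measure $Q$ on $W_\infty$ such that*
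$$Q[w]=\mu^{-|w|}Q(H_w)\quad\text{for every finite walk }w.\tag{5}$$
*For every $w\in W_k$ and every event $E$,*
$$P([w]\cap T^{-k}E)=\mu^{-k}P(H_w\cap E).\tag{6}$$
*For every walk $\xi$ indexed by $\{-k,\dots,k\}$,*
$$\mathbb P(\hat\eta[-k,k]=\xi)=A\mu^{-2k}\,\mathbb P\big(\xi(-k)+X\text{ and }\xi(k)+Y\text{ extend }\xi\text{ to a self-avoiding path}\big).\tag{7}$$

*Proof.* By a diagonal argument, every subsequence of $(P_n)$ has a further subsequence converging to a probability measure on $W_\infty$. Each such limit inherits the bound $Kg_i(z)$ of (1).

For $w\in W_k$, local $E$ and large $n$, counting gives
$$P_n([w]\cap T^{-k}E)=\frac{c_{n-k}}{c_n}\,P_{n-k}(H_w\cap E).$$
By (1), the probability that $w(k)+x$ hits $w$ after time $r$ is at most $K\sum_{z\in w}\sum_{i>r}g_i(z-w(k))$. This tends to $0$ as $r\to\infty$, uniformly in the length of $x$. We may therefore pass to the limit as in Section 2. If $P_n\to Q$ and $P_{n-k}\to Q_k$ along some sequence of values of $n$, then
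$$Q([w]\cap T^{-k}E)=\mu^{-k}Q_k(H_w\cap E).\tag{8}$$

Let $\mathcal M$ consist of all subsequential limits of $(P_n)$ and all solutions of (5). For each $Q\in\mathcal M$ and each $k$ there is $Q_k\in\mathcal M$ with
$$Q[w]=\mu^{-k}Q_k(H_w)\qquad\text{for all }w\in W_k.$$
For a solution of (5), take $Q_k=Q$. For a subsequential limit, pass to a further subsequence and use (8).

Let $\delta\le1$ be the diameter of $\mathcal M$ in the total variation distance $\|Q-Q'\|=\sup_E|Q(E)-Q'(E)|$. Every event can be approximated by local events under $Q+Q'$. So for $Q,Q'\in\mathcal M$,
$$\|Q-Q'\|=\lim_{k\to\infty}\frac12\sum_{w\in W_k}\big|Q[w]-Q'[w]\big|\le\lim_{k\to\infty}\frac12\,c_k\mu^{-k}\delta=\frac A2\,\delta.$$
Thus $\delta\le A\delta/2$, which forces $\delta=0$. So $\mathcal M$ has a single element $P$, and $P_n\to P$.

Now (8) with $Q=Q_k=P$ gives (6) for local $E$, and hence for all $E$. In particular $P$ solves (5), and it is the only solution because $\mathcal M=\{P\}$. Finally, apply (6) to $X$ with the prefix $(\xi(-t))_{0\le t\le k}$ and to $Y$ with the prefix $\xi[0,k]$. Take the product of these two identities of measures, restrict it to $(X,Y)\in D$, and divide by $\mathbb P((X,Y)\in D)=1/A$. The result is (7). $\square$
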